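# A short proof of the locality theorem for Widom–Rowlinson models in random environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jahnel, Külske and Zass showed that the joint law of a subcritical Poisson–Boolean model and a Widom–Rowlinson gas on it has no locally robust quasilocal Papangelou intensity at high activity. They also showed that it has a quasilocal one at low activity if the radii are bounded. We give an elementary, self-contained proof: the first statement comes from one contour count, the second from one induction. The proof needs neither local robustness nor their assumption that arbitrarily small radii occur. It also gives their theorems for the diluted lattice and the Gilbert graph.

## 1. Introduction

### The model

Fix $d\ge2$ and $a,\beta,\lambda>0$. Let $\nu\ne\delta_0$ be a probability measure on $[0,\infty)$ with finite $d$-th moment. A *grain* $x=(c,m)$ carries the open ball $B_x=B(c,m)$, and we write $dx=dc\,\nu(dm)$. The environment $\eta$ is a Poisson process of grains with intensity $\beta\,dx$ and law $\Pi$. Grains $(c,m)$ and $(c',m')$ are adjacent if $|c-c'|<m+m'+2a$. We assume that $\beta$ is subcritical, so that all clusters are almost surely finite.

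For bounded $A\subset\mathbb R^d$, let $P_A$ be the law of two independent Poisson processes of intensity $\lambda$ in $A$, coloured $+$ and $-$. A configuration $\sigma$ is *feasible* if no two particles of opposite colours are at distance less than $2a$. Its restriction to $A$ is $\sigma_A$. Put
$$Z_A=P_A(\text{feasible}),\qquad \mu_A=P_A(\,\cdot\mid\text{feasible}).$$
Let $\mu_\eta$ be the product of the measures $\mu_A$ over the clusters of $\eta$, where $A$ is the union of the balls of the cluster. The joint law is $\mathbb K(d\eta,d\sigma)=\Pi(d\eta)\mu_\eta(d\sigma)$.

A *Papangelou intensity* is a measurable $[0,\infty)$-valued function $\rho$ such that, for all measurable $f\ge0$,
$$\int\sum_{x\in\eta}f(x,\sigma_{B_x};\eta,\sigma)\,d\mathbb K=\int dx\int P_{B_x}(d\tau)\int f(x,\tau;\eta\cup\{x\},\sigma\cup\tau)\,\rho(x,\tau;\eta,\sigma)\,d\mathbb K. \tag{1}$$
It is *quasilocal* if, for all $(x,\tau)$ and all locally finite $(\eta,\sigma)$,
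$$\sup\big\{|\rho(x,\tau;\eta',\sigma')-\rho(x,\tau;\eta,\sigma)|:\ (\eta',\sigma')=(\eta,\sigma)\text{ in }\Lambda\big\}\to0\quad\text{as }\Lambda\uparrow\mathbb R^d .$$
Here a grain is located at its centre.

Suppose that the cluster of $x$ in $\eta\cup\{x\}$ is finite. Let $B=B_x$, let $B^+$ be its open $2a$-neighbourhood, and let $A$ be the union of the other balls of the cluster. The *canonical intensity* is
$$\rho_*(x,\tau;\eta,\sigma)=\beta\,e^{2\lambda|A\cap B|}\frac{Z_A}{Z_{A\cup B}}\,\chi,\qquad \chi=\mathbf 1\{\sigma_{A\cap B}=\emptyset,\ \tau_B\cup\sigma_{A\cap B^+}\text{ feasible}\}. \tag{2}$$

**Theorem 1.**

**(a)** There is $\lambda_0=\lambda_0(d,a,\nu)$ such that for $\lambda\ge\lambda_0$ no Papangelou intensity of $\mathbb K$ is quasilocal.

**(b)** Suppose that all radii are at most $T<\infty$ and that $e\lambda|B(0,2a)|<1$. Then $\rho_*$, extended to infinite clusters by its finite-volume limit, is a quasilocal Papangelou intensity.

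Two conventions differ from those of Jahnel, Külske and Zass [6].

* They set $\rho_*=0$ on the null set where the cluster is infinite. Part (b) cannot hold literally with that choice, because $\rho_*(x,\emptyset;\eta,\emptyset)\ge\beta$ for every finite $\eta$. Their proof, like ours, concerns the continuity of the ratio of partition functions.
* Their feasibility indicator involves only the balls that meet $B$, whereas (1) requires all balls that meet $B^+$. Our continuity estimate holds for either indicator.

### Previous results

Theorem 1 is the main theorem of [6, Theorem 4.6]. There, part (b) is stated for sufficiently small $\lambda$, and part (a) has two further hypotheses:

* $\nu([0,\varepsilon))>0$ for every $\varepsilon>0$;
* $\rho$ is *locally robust*, that is, continuous under small changes of the centres and radii in a finite cluster.

To my knowledge theirs is the only proof so far. For (a), it rewrites the discontinuity as a covariance in a lattice model. It bounds this covariance using Holley's inequality and the asymptotics of connection probabilities in supercritical percolation. It then transfers the result to the continuum with very small balls, and to other intensities with approximate identities. For (b), it uses the FKG inequality, subcritical continuum percolation and a uniqueness argument.

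The mechanism goes back to van Enter, Maes, Schonmann and Shlosman [3], who treated the diluted Ising model; see also [8] and [2, §4]. Joining two ordered regions costs a factor 2, unless they are already joined far away. We keep this mechanism and the geometry of [6], two boxes and a bridge.

### What is new

The contribution is a shorter and more elementary proof.

1. We estimate the ratio of partition functions directly. After normalisation it is the mean of $2^\Delta$, where $\Delta$ is the change in the number of particle components. With high probability $\Delta=-1$ without the bridge and $\Delta=0$ with it. No covariance, correlation inequality, percolation theorem or reduction to a lattice spin model is needed.
2. We choose the bad configuration at random. It then avoids the null set on which two intensities may differ, so no approximation argument is needed.
3. Part (b) follows by induction from a one-line recursion.

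The first two points also remove the two extra hypotheses. The extension to general radii was predicted in [6].

Counting colourings by $2^{\#\text{components}}$ comes from [1, 4], and the contour count is Peierls' argument. The recursion is of Kirkwood–Salsburg type, as in [5, 7]; see [10] for sharper recursive methods. Random bad configurations have been used on lattices for other purposes [2, §3].

Beyond the definition of a Poisson process, the only result we quote is the Mecke formula [9, Theorem 4.1]: for measurable $F\ge0$,
$$\int\sum_{x\in\eta}F(x,\eta)\,\Pi(d\eta)=\beta\int dx\int F(x,\eta\cup\{x\})\,\Pi(d\eta).$$

## 2. Merging two components or closing a loop

Regard $\mathbb Z^2$ as a subset of $\mathbb R^d$, with origin $o$. For $n\ge3$ let
$$G_n=\{\pm1,\dots,\pm n\}\times\{0,\dots,n-1\},\qquad G_n'=G_n\cup\{(0,n-1)\}.$$
Thus $G_n$ consists of two squares, and $G_n'$ has a bridge between them at the top. On any bounded set, both eventually coincide with $G_\infty=\bigcup_nG_n$.

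Fix $r>0$. Join two points of $\mathbb R^d$ if their distance is less than $r$, and let $k(\omega)$ be the number of components of a finite set $\omega$.

Consider independent, disjoint, finite random sets $\omega_i\subset\mathbb R^d$, $i\in\mathbb Z^2$, which we call *clouds*. Each site $i$ is declared *good* or *bad* according to $\omega_i$ alone. Assume:

* **(H1)** $k(\omega_i)\le M$, and distinct clouds can be joined by an edge only if their sites are nearest neighbours.
* **(H2)** The cloud of a good site is nonempty and connected. The clouds of neighbouring good sites are joined by an edge.
* **(H3)** Each site is bad with probability at most $\varepsilon$.

For finite $G\subset\mathbb Z^2\setminus\{o\}$ write
$$\omega_G=\bigcup_{i\in G}\omega_i,\qquad \varphi(G)=\frac{\mathbb E\,2^{k(\omega_G\cup\omega_o)}}{\mathbb E\,2^{k(\omega_G)}}.$$

**Lemma 2.** For each $M\ge1$ there is $\varepsilon>0$ such that (H1)–(H3) imply $\varphi(G_n)\le\frac23$ and $\varphi(G_n')\ge\frac56$ for all $n\ge3$.

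*Proof.* Let $G$ be $G_n$ or $G_n'$. Let $Q$ be the law of the clouds reweighted by $2^{k(\omega_G)}$ and normalised. Then
$$\varphi(G)=\mathbb E_Q\,2^\Delta,\qquad \Delta=k(\omega_G\cup\omega_o)-k(\omega_G)\le M.$$

By (H1), adding one cloud to a union of other clouds creates at most $M$ components and touches at most $4M$. So it changes $k$ by an amount in $[-4M,M]$. Under $Q$, the conditional law of $\omega_i$ given all other clouds therefore has density at most $2^{5M}$ with respect to its original law. Take $\varepsilon$ so small that $\delta=2^{5M}\varepsilon<1$. Conditioning on one site at a time gives
$$Q(\text{all sites of }S\text{ are bad})\le\delta^{|S|}\qquad\text{for finite }S. \tag{3}$$

Let $\mathcal G$ be the event that $o$ and $(0,n-1)$ are good and that, in each square, a path of good sites joins the corners $(\pm1,0)$ and $(\pm1,n-1)$. On $\mathcal G$, the connected cloud $\omega_o$ touches exactly two clouds of $G$, the connected clouds at $(1,0)$ and $(-1,0)$. These lie in different components of $\omega_G$ if $G=G_n$, and in the same component if $G=G_n'$. Hence on $\mathcal G$ we have $2^\Delta=\frac12$ in the first case and $2^\Delta=1$ in the second. It remains to make $Q(\mathcal G^c)\le2^{-M}/6$.

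Suppose the right square has no such good path. Let $C$ consist of $(1,0)$ and all sites joined to it by good paths in that square. Call an edge of the square *cut* if exactly one of its endpoints lies in $C$. Every cut edge has a bad endpoint. Each unit face has an even number of cut edges, while the left side has an odd number, since $(1,n-1)\notin C$. By the handshake lemma, some self-avoiding dual path enters through the left side, crosses only cut edges, and leaves through another side.

If such a path crosses $\ell$ edges, it enters through one of the $\ell$ lowest or $\ell$ highest edges of the left side. So there are at most $2\ell\,3^{\ell-1}$ candidates. There are $2^\ell$ ways to select one endpoint of each crossed edge, and each selection contains at least $\ell/4$ distinct sites. The left square is treated in the same way, so (3) gives
$$Q(\mathcal G^c)\le2\delta+2\sum_{\ell\ge1}\ell\,(6\delta^{1/4})^\ell .$$
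This bound does not depend on $n$ and tends to $0$ with $\varepsilon$. ∎

## 3. High activity

We first identify the Papangelou intensities.

**Lemma 3.** The function $\rho_*$ satisfies (1). Every Papangelou intensity $\rho$ satisfies $\rho(x,\emptyset;\eta,\sigma)=\rho_*(x,\emptyset;\eta,\sigma)$ for $dx\otimes\mathbb K$-almost every $(x,\eta,\sigma)$.

*Proof.* By the moment condition, a fixed grain $x$ is almost surely adjacent to only finitely many grains, so its cluster is finite. In the notation of (2),
$$e^{2\lambda|A\cap B|}\,\mathbf 1\{\sigma_{A\cap B}=\emptyset\}\,P_A(d\sigma)=P_{A\setminus B}(d\sigma).$$
Also, $\sigma\cup\tau$ is feasible exactly when $\sigma$ and $\tau\cup\sigma_{A\cap B^+}$ are. So under $\beta^{-1}\rho_*\,P_B(d\tau)\mu_A(d\sigma)$, the union $\sigma\cup\tau$ has law $\mu_{A\cup B}$, and its restriction to $B$ is $\tau$. The other clusters are unaffected. The right side of (1) for $\rho_*$ is therefore
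$$\beta\int dx\int\Pi(d\eta)\int\mu_{\eta\cup\{x\}}(d\sigma)\,f(x,\sigma_{B_x};\eta\cup\{x\},\sigma),$$
which equals the left side by the Mecke formula.

Now take $f=\mathbf 1\{\tau=\emptyset\}\,g(x,\eta\setminus\{x\},\sigma)$ in (1). This shows that $\int dx\,e^{-2\lambda|B_x|}\int g\,\rho(x,\emptyset;\cdot)\,d\mathbb K$ is the same for all intensities $\rho$. Since $g\ge0$ is arbitrary, the second claim follows. ∎

### Proof of Theorem 1(a)

**Step 1: a random array of balls.** Fix $m_*>0$ in the support of $\nu$, and put
$$h=\min(a,m_*)/10,\qquad s=2m_*+2a-6h\ \ge 34h.$$
Choose independent grains $x_i=(c_i,m_i)$, $i\in\mathbb Z^2$, where the law of $x_i$ is the normalised restriction of $dx$ to $\{|c-si|<h,\ |m-m_*|<h\}$. Write $B_i=B_{x_i}$.

The gap between distinct balls $B_i$ and $B_j$ differs from $s|i-j|-2m_*$ by less than $4h$. For nearest neighbours it therefore lies in $(0,2a-2h)$. For all other pairs it exceeds $2a-10h+(\sqrt2-1)s>2a$.

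**Step 2: the ratio of partition functions.** Fix any realisation of the array. Let $r=2a$, and let the $\omega_i$ be independent uncoloured Poisson processes of intensity $\lambda$ in the balls $B_i$.

Cover $B_i$ by at most $M=M(d,a,m_*)$ cells $B_i\cap B(y,h/2)$ with $y\in B_i$. Call $i$ good if $\omega_i$ meets every cell. We check the hypotheses of Lemma 2.

* Points in the same cell are joined, so $k(\omega_i)\le M$. With Step 1 this gives (H1).
* If $i$ is good, every point of $B_i$ is at distance less than $h$ from $\omega_i$. Since $B_i$ is connected and $h\le a$, the cloud is connected. Neighbouring gaps are less than $2a-2h$, so neighbouring good clouds are joined. This is (H2).
* Each cell contains a ball of radius $h/4$, so (H3) holds with $\varepsilon=Me^{-\lambda|B(0,h/4)|}$.

Thus Lemma 2 applies for all $\lambda\ge\lambda_0(d,a,m_*)$, whatever the realisation.

A finite set $\omega$ has exactly $2^{k(\omega)}$ feasible colourings. Hence, for $A=\bigcup_{i\in G}B_i$,
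$$Z_A=e^{-2\lambda|A|}\sum_{j\ge0}\frac{\lambda^j}{j!}\int_{A^j}2^{k(\{y_1,\dots,y_j\})}\,dy=e^{-\lambda|A|}\,\mathbb E\,2^{k(\omega_G)} .$$
The same holds for $A\cup B_o$, and so
$$Z_A/Z_{A\cup B_o}=e^{\lambda|B_o|}/\varphi(G). \tag{4}$$

**Step 3: every intensity is discontinuous.** Independently of the array, let $(\eta_n,\sigma_n)$ have the law $\mathbb K$ conditioned on the event that every grain satisfies $|c|-m>3ns$. This event has positive probability by the moment condition. For $G\in\{G_n,G_n'\}$ put
$$\xi_G=\big(\eta_n\cup\{x_i:i\in G\},\ \sigma_n\big).$$
No grain of $\eta_n$ is adjacent to any $x_i$ with $i\in G\cup\{o\}$.

The law of $\xi_G$ is absolutely continuous with respect to $\mathbb K$. Indeed, by the Mecke formula, adding an independent grain with a density preserves absolute continuity with respect to $\Pi$. Given the resulting environment $\eta$, the law of $\sigma_n$ is $\mu_\eta$ conditioned on the added balls being empty, an event of positive probability.

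Let $\rho$ be any Papangelou intensity. The grain $x_o$ has a density and is independent of $\xi_G$. By Lemma 3 and (4), almost surely
$$\rho(x_o,\emptyset;\xi_G)=\beta e^{\lambda|B_o|}/\varphi(G)\qquad\text{for all }n\ge3\text{ and }G\in\{G_n,G_n'\}.$$
Fix a realisation for which this holds. By Lemma 2,
$$\rho(x_o,\emptyset;\xi_{G_n})-\rho(x_o,\emptyset;\xi_{G_n'})\ge\beta\left(\tfrac32-\tfrac65\right)>0\qquad\text{for all }n\ge3.$$
But on every bounded set, both $\xi_{G_n}$ and $\xi_{G_n'}$ eventually coincide with $(\{x_i:i\in G_\infty\},\emptyset)$. So $\rho$ is not quasilocal. ∎

## 4. Low activity

Particles are points of $X=\mathbb R^d\times\{+,-\}$. Distances refer to positions, and we identify $A\subset\mathbb R^d$ with $A\times\{+,-\}$.

Let $\alpha$ be $\lambda$ times Lebesgue measure on each copy of $\mathbb R^d$. Consider a symmetric relation of *conflict* between particles. Assume that the set $N(y)$ of particles in conflict with $y$ lies within distance $r$ of $y$, and that $\alpha(N(y))\le\kappa$. For use in Section 5 we also allow $\alpha$ to be a measure on $\mathbb Z^d\times\{+,-\}$, in which case we require $y\in N(y)$.

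For bounded Borel sets $U,D\subset X$ define
$$\Xi(U)=\sum_{j\ge0}\frac1{j!}\,\alpha^{\otimes j}\{(y_1,\dots,y_j)\in U^j:\text{no two conflict}\},\qquad v_U(D)=\frac{\Xi(U\setminus D)}{\Xi(U)} .$$
Thus $v_U(D)$ is the probability that the gas in $U$ leaves $D$ empty.

**Lemma 4.** If $U$ and $U'$ coincide within distance $nr$ of $D$, then
$$|v_U(D)-v_{U'}(D)|\le(e\kappa)^n\,e^{\alpha(D)/\kappa}.$$

*Proof.* The case $n=0$ is trivial, so let $n\ge1$. Order $X$ lexicographically and put $D_y=\{y'\in D:y'<y\}$. Sorting configurations by their first particle in $D$ gives
$$v_U(D)=1-\int_{U\cap D}v_U\big(D_y\cup N(y)\big)\,\alpha(dy).$$
We have $U\cap D=U'\cap D$, and $U,U'$ coincide within distance $(n-1)r$ of $D_y\cup N(y)$. By induction,
$$|v_U(D)-v_{U'}(D)|\le(e\kappa)^{n-1}e\int_De^{\alpha(D_y)/\kappa}\,\alpha(dy)\le(e\kappa)^{n-1}e\int_0^{\alpha(D)}e^{t/\kappa}\,dt\le(e\kappa)^ne^{\alpha(D)/\kappa}.$$
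The middle step is the substitution $t=\alpha(D_y)$ in the continuum, and a comparison with a lower Riemann sum on the lattice. ∎

### Proof of Theorem 1(b)

Let two particles conflict if they have opposite colours and distance less than $2a$. Then $r=2a$, $\kappa=\lambda|B(0,2a)|<1/e$ and $\Xi(A)=e^{2\lambda|A|}Z_A$. Formula (2) becomes
$$\rho_*=\beta e^{2\lambda|B|}\,v_{A\cup B}(B\setminus A)\,\chi. \tag{5}$$

Fix $x=(c,m)$ and $\tau$. Let $\rho_L(\eta,\sigma)$ be the value of $\rho_*$ after deleting from $\eta$ all grains centred outside $B(0,L)$. This is a local function of $(\eta,\sigma)$. Clusters not containing $x$ cancel in (5), so we may compute $\rho_L$ with $A=A_L$, the union of the balls of all remaining grains other than $x$.

Let $n\ge1$ and $L,L'\ge|c|+m+T+2an$. Then $A_L$ and $A_{L'}$ coincide within distance $2an$ of $B$. In particular they give the same $\chi$ and the same set $B\setminus A$. By Lemma 4,
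$$\sup_{\eta,\sigma}|\rho_L-\rho_{L'}|\le\beta e^{2\lambda|B|(1+1/\kappa)}(e\kappa)^n .$$
So $\rho_L$ converges uniformly as $L\to\infty$, and a uniform limit of local functions is quasilocal. The limit equals (2) whenever the cluster of $x$ is finite, so it satisfies (1) by Lemma 3. ∎

This completes the proof of Theorem 1.

## 5. The two discrete environments

The other two theorems of [6] follow from the same lemmas.

Let $p_-,p_0,p_+>0$ sum to 1. On a finite graph $V$, the discrete Widom–Rowlinson measure gives $\sigma\in\{-1,0,1\}^V$ the probability $Z_V^{-1}\prod_ip_{\sigma_i}$ if no edge joins $+1$ to $-1$, and probability zero otherwise. We place this measure independently on the clusters of a subcritical environment of one of two kinds.

* **Diluted lattice.** The environment is site percolation on $\mathbb Z^d$ with parameter $0<q<q_c$. Absent sites carry the symbol $u$, so the joint law $K$ is a measure on $\{u,-1,0,1\}^{\mathbb Z^d}$. It is *quasilocally Gibbs* if it satisfies the DLR equations for a specification that is continuous in the product topology.
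* **Gilbert graph.** The environment is a Poisson process of intensity $\beta<\beta_c$ in $\mathbb R^d$, with edges between points at distance less than 1. A Papangelou intensity of the joint law $\mathcal K$ is a function $\rho$ such that, for all measurable $f\ge0$,
$$\int\sum_{z\in\xi}f(z,\xi)\,\mathcal K(d\xi)=\int dz\int f(z,\xi\cup\{z\})\,\rho(z,\xi)\,\mathcal K(d\xi).$$
Here $dz$ is Lebesgue measure times counting measure on spins. Quasilocality is defined as before.

**Theorem 5.**

**(a)** If $p_+=p_-$, then $\mathcal K$ has no quasilocal Papangelou intensity.

**(b)** If $p_+=p_-$ is close enough to $1/2$, then $K$ is not quasilocally Gibbs.

**(c)** If $e(2d+2)\max(p_+,p_-)<p_0$, then $K$ is quasilocally Gibbs.

Parts (b) and (c) are [6, Theorem 2.3]. Part (a) is [6, Theorem 3.6] without the hypothesis that $\rho$ is a "graph function".

*Proof.* For (a) and (b), put $p=p_\pm$ and $t=p/(1-p)$. Let $\omega$ be the $t$-thinning of $V$, which keeps each vertex independently with probability $t$. Counting colourings gives $Z_V=(1-p)^{|V|}\,\mathbb E\,2^{k(\omega)}$. So, for a new vertex $y$,
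$$\frac{Z_{V\cup\{y\}}}{Z_V}=p_0+p\,\frac{\mathbb E\,2^{k(\omega\cup\{y\})}}{\mathbb E\,2^{k(\omega)}}. \tag{6}$$

**(a)** As in Lemma 3, the Mecke formula shows that every intensity satisfies $\rho((y,0),\xi)=\beta p_0Z_V/Z_{V\cup\{y\}}$ almost everywhere, where $V\cup\{y\}$ is the cluster of $y$.

Choose $y$ uniformly in $B(0,0.05)$. For each $i\in\mathbb Z^2\setminus\{o\}$ choose a set $V_i$ of $J$ uniform points in $B(0.8\,i,0.05)$, all independently. Given these points, let $\omega_o=\{y\}$ and let $\omega_i$ be the $t$-thinning of $V_i$. Call a site good if its cloud is nonempty. Since $0.9<1<0.8\sqrt2-0.1$, (H1)–(H3) hold with $r=M=1$ and $\varepsilon=(1-t)^J$. Fix $J$ so large that Lemma 2 applies.

For $G\in\{G_n,G_n'\}$, let $\xi_G$ consist of $\bigcup_{i\in G}V_i$ with all spins 0, together with an independent sample of $\mathcal K$ conditioned to have no point in $B(0,3n)$. As in Step 3, its law is absolutely continuous with respect to $\mathcal K$. By (6), almost surely, for all these $G$,
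$$\rho((y,0),\xi_G)=\frac{\beta p_0}{p_0+p\,\varphi(G)} .$$
The sequences $\xi_{G_n}$ and $\xi_{G_n'}$ have the same local limit, so Lemma 2 excludes quasilocality.

**(b)** Let $\omega_o=\{o\}$, and for $i\ne o$ let $\omega_i$ be the $t$-thinning of $\{i\}$. With good meaning nonempty, (H1)–(H3) hold with $r=1.2$, $M=1$ and $\varepsilon=1-t$. So Lemma 2 applies for $p$ close to $1/2$.

For $G\in\{G_n,G_n'\}$, let $C_G$ be the event that $\xi=0$ on $G$ and $\xi=u$ on the rest of $[-n-1,n+1]^d\setminus\{o\}$. It has positive probability, and by (6),
$$\frac{K(\xi_o=u\mid C_G)}{K(\xi_o\ne u\mid C_G)}=\frac{1-q}{q}\,\frac{Z_{G\cup\{o\}}}{Z_G}=\frac{1-q}q\,\big(p_0+p\,\varphi(G)\big).$$
Suppose $K$ had a continuous specification $\gamma$. Then $K(\xi_o=u\mid C_G)$, being an average of $\gamma_{\{o\}}(u\mid\cdot)$ over $C_G$, would have the same limit along $G_n$ and $G_n'$. This contradicts Lemma 2.

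**(c)** Let $\alpha$ give mass $p_\pm/p_0$ to $(i,\pm)$. Let two particles conflict if they share a site, or if they are neighbours with opposite colours. Then $\Xi(V)=Z_V/p_0^{|V|}$, and Lemma 4 applies with $r=1$ and $\kappa=(2d+2)\max(p_+,p_-)/p_0<1/e$.

Write $\eta=\{i:\xi_i\ne u\}$. For finite $\Lambda$, the limit $v_\eta(\Lambda)=\lim_nv_{\eta\cap[-n,n]^d}(\Lambda)$ is uniform in $\eta$ by Lemma 4, hence continuous. Put $\theta(u)=1-q$ and $\theta(j)=qp_j/p_0$ for $j\in\{-1,0,1\}$. Define
$$w_\Lambda(\xi)=v_\eta(\Lambda)\,\mathbf 1\{\text{no edge meeting }\Lambda\text{ joins }{+1}\text{ to }{-1}\}\prod_{i\in\Lambda}\theta(\xi_i).$$
Let $\gamma_\Lambda$ be $w_\Lambda$ normalised over $\xi_\Lambda$. The choice $\xi_\Lambda\equiv u$ shows that the normaliser is at least $(1-q)^{|\Lambda|}$, so $\gamma_\Lambda$ is continuous.

For $\Lambda\subset\Lambda'$ we have $v_\eta(\Lambda')=v_\eta(\Lambda)\,v_{\eta\setminus\Lambda}(\Lambda')$. Thus $w_{\Lambda'}$ is $w_\Lambda$ times a function of $\xi_{\Lambda^c}$, so the kernels are consistent and form a specification.

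Finally, let $K_n$ be the joint law when all sites outside $[-n,n]^d$ are absent. It gives a feasible $\xi$ the probability
$$\frac1{\Xi(\eta)}\prod_{i\in[-n,n]^d}\theta(\xi_i)=\frac{v_\eta(\Lambda)}{\Xi(\eta\setminus\Lambda)}\prod_{i\in[-n,n]^d}\theta(\xi_i).$$
Hence $K_n\gamma_\Lambda=K_n$ for $\Lambda\subset[-n,n]^d$. Since all clusters are finite, $K_n\to K$ weakly. Continuity of $\gamma_\Lambda$ gives $K\gamma_\Lambda=K$. ∎
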